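\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}

\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathrm E}
\newcommand{\PP}{\mathrm P}
\newcommand{\RR}{\mathrm R}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\toD}{\stackrel{\mathrm D}{\rightarrow}}

\title{Limit laws for ergodic sums over an arbitrary irrational rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $y_n(x)=\sum_{k<n}\psi(x+k\alpha)$, where $x$ is uniform on the circle and $\psi$ has bounded variation and zero mean.
We prove a Berry--Esseen inequality for $y_n$, with an absolute constant, for every irrational $\alpha$, every $\psi$ and every $n$.
For $\alpha$ of constant type it gives the optimal rate $1/\|y_n\|_2$.
In general $y_n$ behaves like a sum of explicit independent variables, up to a Gaussian correction.
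For step functions this yields a necessary and sufficient condition for asymptotic normality.
For $\psi=1_{[0,1/2[}-1_{[1/2,1[}$ we describe all limit laws and find exactly the numbers $\alpha$ for which Huveneers' central limit theorem holds. We also prove a local limit theorem when $\alpha$ is of constant type.
The proofs rest on an exact representation of $y_n$ by a sequence of expanding maps of the interval.
\end{abstract}

\section{Introduction}

A deterministic system may spread an initial distribution as a random walk does.
For hyperbolic systems this is explained by the decay of correlations.
A rotation of the circle has no such decay, and yet its ergodic sums can be nearly Gaussian.
Our purpose is to decide when this happens, and what happens otherwise.

Let $\T=\mathbf R/\mathbf Z$, let $\PP$ be the Lebesgue measure on $\T$ and $\E$ the corresponding integral.
We write $\|\cdot\|_p$ for the $\mathrm L^p$ norm, $|x|_\T$ for the distance from $x$ to $\mathbf Z$, and $\RR_\beta u(x)=u(x+\beta)$.
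Functions of bounded variation are taken right continuous, and $\Var$ denotes the total variation on $\T$.
Let $\alpha\in\,]0,1[$ be irrational, with partial quotients $a_k$ and convergents $p_k/q_k$, where $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(0,1)$. Put $\theta_k=q_k\alpha-p_k$.
The number $\alpha$ is of \emph{constant type} if $(a_k)$ is bounded.
Let $\psi\ne0$ be a real function with $\E\psi=0$ and $V=\Var(\psi)<\infty$. For $n\ge1$ set
\[
y_n=\sum_{k=0}^{n-1}\RR_{k\alpha}\psi,\qquad \sigma_n=\|y_n\|_2,\qquad
\rho_n=\sup_{t\in\mathbf R}|\PP(y_n\le t\sigma_n)-\Phi(t)|,
\]
where $\Phi$ is the distribution function of the standard Gaussian law $\mathrm G(1)$.
Let $z_n$ be the first of $y_1,\dots,y_n$ whose $\mathrm L^2$ norm is maximal.
The main example is $\psi_*=1_{[0,1/2[}-1_{[1/2,1[}$.

Burton and Denker \cite{bur} constructed irregular functions whose sums over a rotation satisfy a central limit theorem.
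Huveneers \cite{huv} considered $\psi_*$. He proved that $y_{n_j}/\sqrt j\toD\mathrm G(1)$ along a suitable sequence for every $\alpha$, and that $z_n/\|z_n\|_2\toD\mathrm G(1)$ when $\alpha$ is of constant type. He asked what happens for other functions.
Conze, Isola and Le Borgne \cite{cil} obtained Gaussian limits along special sequences when $(a_k)$ is unbounded.
The strongest result known to us is due to Conze and Le Borgne \cite{clb}.
They assume that $a_k=\mathcal O(k^p)$ with $p<1/8$, and that $a_{k+1}q_k|\hat\psi(q_k)|$ is bounded below for a positive proportion of the indices $k$.
They prove that $\rho_n\to0$ along a set of density one, with the rate $(\log n)^{-1/12+\epsilon}$ when $\alpha$ is of constant type.
They also give an $\alpha$ for which the theorem on $z_n$ fails for the sawtooth function.
The temporal problem, where $x$ is fixed and $n$ is random, is a different one; see \cite{bec,bro,dos}.

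We now state our results. For $k\ge0$ define two functions of zero mean on $\T$ by
\begin{equation}\label{defF}
\psi_k(u)=\sum_{i=0}^{q_k-1}\psi\Big(\frac{u+i}{q_k}\Big),\qquad
F_{nk}(u)=\frac1{q_k\theta_k}\int_0^{n\theta_k}\psi_k(u+s)\,\mathrm ds .
\end{equation}
The functions $\psi_k$ appear in \cite{cil}. We will see that $F_{nk}(q_kx)$ is the contribution of the scale $1/q_k$ to $y_n(x)$.
Since $\|\psi_k\|_\infty\le\Var(\psi_k)\le V$ and $|\theta_k|\ge1/2q_{k+1}$, we have
\begin{equation}\label{height}
\|F_{nk}\|_\infty\le Vh_{nk},\qquad h_{nk}:=\frac{|n\theta_k|_\T}{q_k|\theta_k|}\le\min\Big(2a_{k+1},\frac n{q_k}\Big).
\end{equation}

\begin{Proposition}\label{BE}
There is an absolute constant $C$ such that, for all $\alpha$, $\psi$ and $n$,
\[
\rho_n\le C\Big(\frac V{\sigma_n}+\frac1{\sigma_n^3}\sum_{k\ge0}\|F_{nk}\|_3^3\Big)
\qquad\text{and}\qquad
\rho_n\le C\,\frac{V+\max_k\|F_{nk}\|_\infty}{\sigma_n}.
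\]
\end{Proposition}

This answers the question of \cite{huv} for numbers of constant type.

\begin{Corollary}\label{const}
If $a_k\le d$ for all $k$, then $\rho_n\le CdV/\sigma_n$ for all $\psi$ and $n$.
If moreover the equation $\RR_\alpha u-u=\psi$ has no solution in $\mathrm L^2$, then $z_n/\|z_n\|_2\toD\mathrm G(1)$, and $y_{n_j}/\sqrt j\toD\mathrm G(1)$ for some increasing sequence $(n_j)$.
\end{Corollary}
\emph{Remark.} The rate is optimal. For $\psi=\psi_*$ the sum $y_n$ takes no value in $]0,1[$, so that
\begin{equation}\label{lattice}
\rho_n\ge\tfrac12\big(\Phi(1/\sigma_n)-\tfrac12\big).
\end{equation}
For $\psi_*$ and $\alpha$ of constant type, the exact rate in the theorem on $z_n$ is therefore $(\log n)^{-1/2}$ (see Proposition \ref{record} for the size of $z_n$).

\medskip
Large partial quotients may destroy normality. The next result covers that case as well.
Let $(U_k)_{k\ge0}$ be independent and uniform on $\T$, and put
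\[
\xi_{nk}=F_{nk}(U_k)/\sigma_n,\qquad v_n=\sum_{k\ge0}\E\xi_{nk}^2 .
\]

\begin{Proposition}\label{indep}
There is an absolute constant $C$ such that, for all $\alpha$, $\psi$, $n$ and $t\in\mathbf R$, one has $v_n\le C$ and
\[
\Big|\E e^{ity_n/\sigma_n}-e^{-(1-v_n)t^2/2}\prod_{k\ge0}\E e^{it\xi_{nk}}\Big|\le Ce^{Ct^2}\frac V{\sigma_n}.
\]
\end{Proposition}
Thus, when $\sigma_n\to\infty$, every question on the limit laws of $y_n/\sigma_n$ becomes a question on independent variables.

\begin{Corollary}\label{lind}
Let $\psi$ be piecewise polynomial with finitely many pieces, for instance a step function, and let $\alpha$ be any irrational.
Along any sequence of times with $\sigma_n\to\infty$, one has $y_n/\sigma_n\toD\mathrm G(1)$ if and only if
$\sum_k\E(\xi_{nk}^2;|\xi_{nk}|>\epsilon)\to0$ for every $\epsilon>0$.
\end{Corollary}

For $\psi_*$ everything is explicit. Put $\gamma_{nk}=h_{nk}$ if $q_k$ is odd, and $\gamma_{nk}=0$ otherwise.
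For $0\le\beta\le1/2$, let $W(\beta)$ be uniform on $[-1,1]$ with probability $2\beta$, and a random sign with probability $1-2\beta$. Its variance is $1-4\beta/3$.

\begin{Proposition}\label{laws}
Let $\psi=\psi_*$ and let $\alpha$ be any irrational.

$1)$ Along any sequence of times, $y_n/\sigma_n\toD\mathrm G(1)$ if and only if $(1+\max_k\gamma_{nk})/\sigma_n\to0$.

$2)$ Every limit law of $y_n/\sigma_n$ along a sequence with $\sigma_n\to\infty$ is the law of
\begin{equation}\label{class}
\tau Z+\sum_{i\ge1}\gamma_iW(\beta_i),\qquad \tau^2+\sum_{i\ge1}\gamma_i^2(1-4\beta_i/3)=1,
\end{equation}
where $\tau,\gamma_i\ge0$, the variable $Z$ has law $\mathrm G(1)$, and all terms are independent.

$3)$ For almost every $\alpha$, all the laws $(\ref{class})$ occur.
\end{Proposition}

We can now give the exact range of validity of Huveneers' theorem. Put $A_k=a_{k+1}$ if $q_k$ is odd, $A_k=0$ otherwise, and $\Sigma_j=\sum_{k<j}A_k^2$.
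Since $q_0=1$ and consecutive denominators are coprime, $\Sigma_j\ge j/2$.

\begin{Proposition}\label{record}
Let $\psi=\psi_*$. There are absolute constants $c,C>0$ such that $c\Sigma_j\le\|z_{q_j}\|_2^2\le C\Sigma_j$ for $j\ge1$. The following conditions on $\alpha$ are equivalent:

$1)$ $z_n/\|z_n\|_2\toD\mathrm G(1)$ as $n\to\infty$;

$2)$ $y_n/\sigma_n\toD\mathrm G(1)$ along a set of integers of density one;

$3)$ $A_j^2/\Sigma_{j+1}\to0$ as $j\to\infty$.

\noindent They hold if $a_k=o(\sqrt k)$, and they fail for almost every $\alpha$.
\end{Proposition}

Finally, for numbers of constant type the Gaussian approximation holds point by point.

\begin{Proposition}\label{local}
Let $\psi=\psi_*$ and suppose that $a_k\le d$ for all $k$. There is a constant $C_d$ such that, for all $n\ge1$ and all integers $m\equiv n\pmod 2$,
\[
\Big|\PP(y_n=m)-\frac2{\sqrt{2\pi}\,\sigma_n}e^{-m^2/2\sigma_n^2}\Big|\le\frac{C_d}{\sigma_n^2}.
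\]
\end{Proposition}

\noindent\emph{Question.} Does $z_n$ satisfy a local limit theorem under condition 3) of Proposition \ref{record} alone? We have not proved this.

\medskip
Huveneers pointed out a heuristic analogy between $y_n$ and sums over expanding maps.
In Section \ref{sec2} we turn it into an identity.
Section \ref{sec3} contains an abstract central limit theorem.
Propositions \ref{BE} and \ref{indep} and their corollaries are proved in Section \ref{sec4}, Propositions \ref{laws} and \ref{record} in Section \ref{sec5}, and Proposition \ref{local} in Section \ref{sec6}.

The letters $C$ and $c$ denote positive constants whose values may change. Unless otherwise stated they are absolute, as are the constants in $\mathcal O(\cdot)$.

\section{Link with expanding maps}\label{sec2}

Put $\ell_k=|\theta_{k-1}|$, so that $\ell_0=1$ and $\theta_k=(-1)^k\ell_{k+1}$. We use the classical relations \cite{khi}
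\[
\ell_k=a_{k+1}\ell_{k+1}+\ell_{k+2},\qquad q_k\ell_k+q_{k-1}\ell_{k+1}=1,\qquad \frac1{2q_k}\le\ell_k\le\frac1{q_k},\qquad q_{k+2}\ge2q_k,
\]
and $|m\alpha|_\T\ge\ell_k$ for $0<|m|<q_k$. The Denjoy--Koksma inequality (\cite{her}, p.~73) states that
\begin{equation}\label{DK}
\Big\|\sum_{i=0}^{q_k-1}\RR_{i\alpha}u-q_k\E u\Big\|_\infty\le\Var(u).
\end{equation}

For $x\in[0,1[$ put $X_0(x)=x$, and let $X_{k+1}\in[0,\ell_{k+1}[$ be the remainder of $X_k$ modulo $\ell_{k+1}$.
This is the Ostrowski expansion of $x$; related codings are used for the temporal problem in \cite{bro}.
If $\mathrm T_k$ is the expanding map $u\mapsto u\ell_k/\ell_{k+1}\bmod1$ of $[0,1[$, then $X_k/\ell_k=\mathrm T_{k-1}\circ\dots\circ\mathrm T_0$. By telescoping,
\[
y_n=y_n(0)+\sum_{k\ge0}\varphi_k\circ\mathrm T_{k-1}\circ\dots\circ\mathrm T_0,\qquad
\varphi_k(u)=y_n(\ell_ku)-y_n(\ell_{k+1}\mathrm T_ku).
\]
Although $\Var(y_n)$ may be of order $n$, the variation of $\varphi_k$ on each branch of $\mathrm T_k$ turns out to be bounded uniformly in $n$ and $k$.
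Following Gordin \cite{gor} and Conze and Raugi \cite{cra}, we work with the associated reverse martingale.

Let $\mathcal B_k$ be the $\sigma$-algebra generated by $X_k$, and let $\E_k$ be the conditional expectation given $\mathcal B_k$. The sequence $(\mathcal B_k)$ decreases, and $\E_0$ is the identity.
We denote by $[u]_k$ the supremum of the variation of $u$ over closed arcs of length $1/q_k$. Thus $\Var(u)\le q_k[u]_k$.

\begin{Lemma}\label{cyl}
For $k\ge0$ there are disjoint sets $L_k$ and $S_k$, made of $q_k$ and $q_{k-1}$ consecutive integers of modulus less than $2q_k$, with the following properties.
The long cylinders $m\alpha+[0,\ell_k[$ $(m\in L_k)$ and the short cylinders $m\alpha+[0,\ell_{k+1}[$ $(m\in S_k)$ form a partition of $\T$.
On each of them $X_k(m\alpha+v)=v$.
An arc of length $1/q_k$ meets at most $C$ cylinders.
\end{Lemma}
\emph{Proof.} Start with $L_0=\{0\}$ and $S_0=\emptyset$.
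In passing from $k$ to $k+1$, a short cylinder becomes long, and a long cylinder splits into $a_{k+1}$ long ones followed by a short one.
With $\varepsilon=(-1)^k$ we have $\ell_{k+1}\equiv\varepsilon q_k\alpha\pmod1$. So we may take
\[
L_{k+1}=S_k\cup\bigcup_{0\le b<a_{k+1}}(L_k+\varepsilon bq_k),\qquad S_{k+1}=L_k+\varepsilon a_{k+1}q_k .
\]
By induction, $L_k$ is an interval of integers containing $0$, and $S_k$ is an adjacent interval lying on the side $-\varepsilon$. This gives the bound on $|m|$.
The last claim holds because every short cylinder is preceded by a long one and $\ell_k\ge1/2q_k$. $\square$

\begin{Lemma}\label{mix}
For every complex function $u$ of bounded variation and every $k\ge0$,
\begin{equation}\label{mixing}
\|\E_ku-\E u\|_\infty+[\E_ku]_k\le C\,\Var(u)/q_k .
\end{equation}
\end{Lemma}
\emph{Proof.} We have $\E_ku=g(X_k)$, where $g(v)$ is the average of $u(m\alpha+v)$ over $m\in L_k\cup S_k$ if $v<\ell_{k+1}$, and over $m\in L_k$ otherwise.
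Applying (\ref{DK}) to $L_k$ and to $S_k$ gives $|g-\E u|\le2\Var(u)/q_k$.
The cylinders are disjoint, so $g$ has variation at most $\Var(u)/q_k$ on each of $[0,\ell_{k+1}[$ and $[\ell_{k+1},\ell_k[$.
An arc of length $1/q_k$ meets at most $C$ of the corresponding pieces, and the jumps between pieces are controlled by the first bound. $\square$

\begin{Lemma}\label{onescale}
If $0\le b\le a_{k+1}$, then $|y_{bq_k}(x)-F_{bq_k,k}(q_kx)|\le V$ for all $x$, with the convention $y_0=0$.
\end{Lemma}
\emph{Proof.} Drop the index $k$ from $p_k,q_k,\theta_k$. Since $\alpha=p/q+\theta/q$, the two quantities are
\[
\sum_{j<q}\sum_{i<b}\psi\Big(x+\frac{jp}q+\Big(i+\frac jq\Big)\theta\Big)
\qquad\text{and}\qquad
\sum_{j<q}\sum_{i<b}\int_0^1\psi\Big(x+\frac{jp}q+(i+r)\theta\Big)\mathrm dr .
\]
The terms of index $(j,i)$ differ by at most the variation of $\psi$ on the arc $x+jp/q+\theta\,[i,i+1[$.
These arcs are disjoint, because $b|\theta|\le1/q$. $\square$

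\begin{Lemma}\label{mart}
Let $V=1$, $Y=y_n$ and $f_k=\E_kY-\E_{k+1}Y$. For all $k\ge0$ and all $x$,
\[
[Y-\E_kY]_k\le C\qquad\text{and}\qquad|f_k(x)-F_{nk}(q_kx)|\le C .
\]
\end{Lemma}
\emph{Proof.} The starting point is the identity
\begin{equation}\label{swap}
\RR_{m\alpha}Y-Y=\RR_{n\alpha}y_m-y_m\qquad(m\ge0).
\end{equation}
If $I$ is an arc of length $1/q_k$, each point lies in at most $C$ of the arcs $I+i\alpha$ with $0\le i<2q_k$.
Hence $[y_m]_k\le C$ for $0\le m<2q_k$, and $[\RR_{m\alpha}Y-Y]_k\le C$ for $|m|<2q_k$.
By (\ref{swap}) and (\ref{DK}) we also have $\|\RR_{\ell_j}Y-Y\|_\infty\le2$ for every $j$.

Let $H=Y-Y\circ X_k$. On the cylinder of index $m$ we have $H(m\alpha+v)=Y(m\alpha+v)-Y(v)$, so the variation of $H$ on each cylinder is at most $C$.
The values of $H$ at the left endpoints of two consecutive cylinders differ by $Y(m\alpha+\ell)-Y(m\alpha)$, where $\ell\in\{\ell_k,\ell_{k+1}\}$, hence by at most $2$.
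It follows that $[H]_k\le C$ and $\Var(H)\le Cq_k$.
Now $Y-\E_kY=H-\E_kH$, so Lemma \ref{mix} gives the first claim. It also gives
\begin{equation}\label{EkY}
\E_kY=Y\circ X_k+\text{constant}+\mathcal O(1).
\end{equation}

Write $q=q_k$, $\theta=\theta_k$ and $F=F_{nk}$. Let $\Psi$ be a periodic primitive of $\psi_k/q\theta$, so that $F_{mk}=\RR_{m\theta}\Psi-\Psi$ for every $m$.
Use (\ref{swap}) with $m=bq$, Lemma \ref{onescale}, and $qn\alpha\equiv n\theta$. We get
\[
Y(x+b\theta)-Y(x)=F(q(x+b\theta))-F(qx)+\mathcal O(1)\qquad(0\le b\le a_{k+1}).
\]
Since $X_k-X_{k+1}=b|\theta|$ for such a $b$, this yields
\[
Y(X_k)-Y(X_{k+1})=F(qX_k)-F(qX_{k+1})+\mathcal O(1).
\]
The function $F$ is Lipschitz with constant $2/q|\theta|$.
We have $0\le qX_{k+1}<q|\theta|$, and by Lemma \ref{cyl}, $qX_k\equiv qx-m\theta$ with $|m|<2q$.
So the right-hand side is $F(qx)-F(0)+\mathcal O(1)$.
By (\ref{EkY}), $f_k(x)-F(qx)$ is a constant up to $\mathcal O(1)$. As its mean is zero, it is $\mathcal O(1)$. $\square$

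\begin{Lemma}\label{bessel}
One has $\sum_{k\ge0}\|F_{nk}\|_2^2\le C\sigma_n^2$.
\end{Lemma}
\emph{Proof.} By (\ref{defF}), the Fourier coefficient of $x\mapsto F_{nk}(q_kx)$ at $r\ne0$ vanishes unless $q_k\mid r$, and it then equals
\[
\widehat{y_n}(r)\,\frac{e^{2i\pi r\theta_k/q_k}-1}{2i\pi r\theta_k/q_k}.
\]
So it suffices to bound $\sum_{k:\,q_k\mid r}\min(1,q_k/|r\theta_k|)^2$ uniformly in $r\ne0$.
Suppose that $q_k$ and $q_l$ divide $r$, with $k<l$. Then $r(p_l/q_l-p_k/q_k)$ is a nonzero integer of modulus at most $2|r\theta_k|/q_k$.
Hence $q_k/|r\theta_k|\le2$ for all indices in the sum except possibly the last one.
The sequence $q_k/|\theta_k|$ at least doubles in two steps, so the sum is bounded. $\square$

\section{Central Limit Theorem}\label{sec3}

In this section we use only three facts: the $\sigma$-algebras $\mathcal B_k$ decrease, with $\E_0$ the identity; the integers $q_k$ are nondecreasing, with $q_{k+2}\ge2q_k$; and (\ref{mixing}) holds.

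\begin{Proposition}\label{clt}
Let $Y$ be a real function of bounded variation with $\E Y=0$, $\sigma=\|Y\|_2\ge1$, and $[Y-\E_kY]_k\le C_0$ for all $k$.
Put $f_k=\E_kY-\E_{k+1}Y$ and $\Lambda=\sigma^2+\sum_k\E|f_k|^3$. Then, with constants depending only on $C_0$,
\begin{align}
\Big|\E e^{itY}-\prod_{k\ge0}\E e^{itf_k}\Big|&\le C|t|^3\sigma^2&&(t\in\mathbf R),\label{cltA}\\
\big|\E e^{itY}-e^{-t^2\sigma^2/2}\big|&\le C\Lambda|t|^3e^{-t^2\sigma^2/3}&&(|t|\le c\sigma^2/\Lambda),\label{cltB}\\
|\PP(Y\le t\sigma)-\Phi(t)|&\le C\Lambda/\sigma^3&&(t\in\mathbf R).\label{cltC}
\end{align}
\end{Proposition}

\noindent\emph{Proof.} By (\ref{mixing}), $\E_kY\to0$ uniformly.
For $0\le j\le k\le\infty$ put $M_{jk}=\sum_{j\le l<k}f_l$, so that $Y=M_{0\infty}$.
The function $f_l$ is $\mathcal B_l$-measurable and $\E_{l+1}f_l=0$. In particular the $f_l$ are orthogonal.

Let $M=M_{jk}$ with $k<\infty$. As $M=(Y-\E_kY)-(Y-\E_jY)$, we have $[M]_k\le2C_0$.
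Cut $\T$ into $q_k$ equal arcs. On each of them, $\sup|M|$ exceeds the average of $|M|$ by at most $2C_0$. Therefore
\begin{equation}\label{comp}
\Var(e^{itM})\le C|t|q_k,\qquad
\Var(g(M))\le C\kappa q_k(1+\|M\|_2)\quad\text{if }|g'(x)|\le\kappa|x|.
\end{equation}
Take $g(x)=x^2$, and then $g(x)=e^{itx}-1-itx$. Using (\ref{mixing}) and $\E_kM=0$, we obtain
\begin{gather}
\|\E_k(M^2)\|_\infty\le C(1+\|M\|_2^2),\label{bmo}\\
\|\E_ke^{itM}-\E e^{itM}\|_\infty+\Var(\E_ke^{itM})/q_k\le Ct^2(1+\|M\|_2).\label{second}
\end{gather}
For $j\le k\le l<\infty$, the function $e^{itM_{kl}}-1$ is $\mathcal B_k$-measurable. Multiplying it by $\E_ke^{itM_{jk}}-\E e^{itM_{jk}}$ and integrating, we get from (\ref{second})
\begin{equation}\label{split}
|\E e^{itM_{jl}}-\E e^{itM_{jk}}\,\E e^{itM_{kl}}|\le C|t|^3(1+\|M_{jk}\|_2)\|M_{kl}\|_2 .
\end{equation}

We first treat stretches of small variance, which may be arbitrarily long.

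\begin{Lemma}\label{quiet}
If $j\le k\le\infty$ and $\|M_{jk}\|_2\le1$, then
\[
\E|M_{jk}|^3\le C+\sum_{j\le l<k}\E|f_l|^3,\qquad
\Big|\E e^{itM_{jk}}-\prod_{j\le l<k}\E e^{itf_l}\Big|\le C|t|^3 .
\]
\end{Lemma}
\emph{Proof.} We may assume $k<\infty$. We bound $\Gamma=\sum_{j\le l<k}\E(|M_{l+1,k}|f_l^2)$ as in Garsia's energy inequality \cite{gar}.
The function $M_i^*=\max_{i\le r\le k}|M_{rk}|$ is $\mathcal B_i$-measurable, and $|M_{l+1,k}|\le\sum_{l<i<k}(M_i^*-M_{i+1}^*)$, a sum of nonnegative terms.
Moreover $\sum_{j\le l<i}\E_i(f_l^2)=\E_i(M_{ji}^2)\le C$ by (\ref{bmo}). So, by Doob's inequality,
\[
\Gamma\le\sum_{j<i<k}\E\big((M_i^*-M_{i+1}^*)\,\E_i(M_{ji}^2)\big)\le C\,\E M_j^*\le C .
\]

Apply the inequality $|a+b|^3\le|a|^3+3a|a|b+3|a|b^2+|b|^3$ with $a=M_{l+1,k}$ and $b=f_l$. The term $3a|a|b$ has zero mean. Summing over $l$ gives the first claim.

Next, $\E e^{itM_{lk}}-\E e^{itf_l}\,\E e^{itM_{l+1,k}}$ equals $\E(uw)-\E u\,\E w$, where $u=e^{itf_l}-1-itf_l$ and $w=e^{itM_{l+1,k}}-1$.
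Its modulus is thus at most $\frac12|t|^3\big(\E(|M_{l+1,k}|f_l^2)+\E f_l^2\big)$.
By telescoping, the total error is at most $\frac12|t|^3(\Gamma+1)$. $\square$

\medskip
We now group the $f_l$ into blocks according to their variance, as Dolgopyat and Hafouta \cite{doh} do for uniformly bounded observables.
Let $\nu\ge2$ be an integer, to be fixed below in terms of $C_0$. Put $k_0=0$.
If $\|M_{k_{i-1}\infty}\|_2>1$, let $k_i$ be the least $k\ge k_{i-1}+\nu$ such that $\|M_{k_{i-1}k}\|_2>1$. Otherwise put $k_i=\infty$ and $N=i$, and stop. Define
\[
D_i=M_{k_{i-1}k_i},\qquad s_i=1+\|D_i\|_2,\qquad\chi_i=\E e^{itD_i},\qquad\omega_i=\max(|\chi_i|,1/2).
\]
By orthogonality, $N-1\le\sigma^2$ and $\sum_is_i^2\le6\sigma^2$.

\begin{Lemma}\label{recur}
One can choose $\nu$ and $c$ so that, for $|t|\le c$,
\[
\Big|\E e^{itY}-\prod_{i=1}^N\chi_i\Big|\le\big(e^{C|t|^3\sigma^2}-1\big)\prod_{i=1}^N\omega_i .
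\]
\end{Lemma}
\emph{Proof.} Put $\phi_i=\E e^{it(D_1+\dots+D_i)}$. For $0\le i<N$ write
\[
\E_{k_i}e^{it(D_1+\dots+D_i)}=\phi_i+r_i,\qquad\epsilon_i=\Var(r_i)/q_{k_i}.
\]
Then $\phi_0=1$ and $\epsilon_0=0$. Since $r_i=\E_{k_i}r_i$ and $\E r_i=0$, (\ref{mixing}) gives $\|r_i\|_\infty\le C\epsilon_i$.
As $D_i$ is $\mathcal B_{k_{i-1}}$-measurable, we have
\begin{align*}
\phi_i&=\chi_i\phi_{i-1}+\E\big((e^{itD_i}-1)r_{i-1}\big)&&(1\le i\le N),\\
\phi_i+r_i&=\phi_{i-1}\E_{k_i}e^{itD_i}+\E_{k_i}(e^{itD_i}r_{i-1})&&(1\le i<N).
\end{align*}
By (\ref{comp}), $\Var(e^{itD_i}r_{i-1})\le(q_{k_{i-1}}+C|t|q_{k_i})\epsilon_{i-1}$. With (\ref{mixing}) and (\ref{second}) this gives
\[
|\phi_i-\chi_i\phi_{i-1}|\le C|t|s_i\epsilon_{i-1},\qquad
\epsilon_i\le Ct^2s_i|\phi_{i-1}|+C\Big(|t|+\frac{q_{k_{i-1}}}{q_{k_i}}\Big)\epsilon_{i-1}.
\]
These constants do not depend on $\nu$. Choose $\nu$ and $c$ so that the coefficient of $\epsilon_{i-1}$ in the second inequality is at most $1/4$.

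Let $\tilde\phi_i$ and $\tilde\epsilon_i$ be the quotients of $\phi_i$ and $\epsilon_i$ by $\omega_1\cdots\omega_i$, and let $\tilde\chi_i=\chi_i/\omega_i$, so that $|\tilde\chi_i|\le1$.
Then $\tilde\epsilon_i\le Ct^2s_i|\tilde\phi_{i-1}|+\tilde\epsilon_{i-1}/2$. Iterating, we find
\[
|\tilde\phi_i-\tilde\chi_i\tilde\phi_{i-1}|\le\eta_i\max_{l<i}|\tilde\phi_l|,\qquad\eta_i=C|t|^3s_i\sum_{1\le l<i}2^{l-i}s_l .
\]
By induction, $|\tilde\phi_i-\tilde\chi_1\cdots\tilde\chi_i|\le\prod_{l\le i}(1+\eta_l)-1$.
Finally $\sum_i\eta_i\le C|t|^3\sum_is_i^2\le C|t|^3\sigma^2$. $\square$

\medskip
We return to the Proposition. By construction, each $D_i$ is a sum of at most $\nu$ consecutive pieces, each of which is a single $f_l$ or has $\mathrm L^2$ norm at most $1$.
Lemma \ref{quiet} and (\ref{split}) therefore give
\begin{equation}\label{blocks}
\sum_i\E|D_i|^3\le C\Lambda,\qquad\Big|\chi_i-\prod_{k_{i-1}\le l<k_i}\E e^{itf_l}\Big|\le C|t|^3s_i^2 .
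\end{equation}
If $|t|^3\sigma^2\le c^3$, then $|t|\le c$, and (\ref{cltA}) follows from Lemma \ref{recur} and (\ref{blocks}). Otherwise (\ref{cltA}) is trivial.

By symmetrization and Taylor's formula, $|\chi_i|^2\le1-t^2\E D_i^2+\frac43|t|^3\E|D_i|^3$.
The right-hand side is at least $\min_{x\ge0}(1-x^2+\frac43x^3)>\frac14$, so it also bounds $\omega_i^2$.
Hence $\prod_i\omega_i\le\exp(-t^2\sigma^2/2+C|t|^3\Lambda)$, and Lemma \ref{recur} gives
\[
\Big|\E e^{itY}-\prod_i\chi_i\Big|\le C|t|^3\sigma^2e^{-t^2\sigma^2/3}\qquad(|t|\le c\sigma^2/\Lambda).
\]
Put $\Lambda'=\sum_i\E|D_i|^3$. The classical estimate for independent variables (\cite{pet}, Chapter V, Lemma 1) states that
\[
\Big|\prod_i\chi_i-e^{-t^2\sigma^2/2}\Big|\le16\Lambda'|t|^3e^{-t^2\sigma^2/3}\qquad(|t|\le\sigma^2/4\Lambda').
\]
Since $\Lambda'\le C\Lambda$, this proves (\ref{cltB}). Esseen's smoothing inequality then gives (\ref{cltC}). $\square$

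\section{Proof of Propositions \ref{BE} and \ref{indep} and of their Corollaries}\label{sec4}

The bound $v_n\le C$ is Lemma \ref{bessel}. In the two propositions we may assume that $V=1$. We may also assume that $\sigma=\sigma_n\ge1$, since otherwise the inequalities are trivial.
By Lemma \ref{mart}, Proposition \ref{clt} applies to $Y=y_n$ with an absolute constant $C_0$.

\medskip\noindent\emph{Proof of Proposition \ref{BE}.}
Lemma \ref{mart} gives $|f_k(x)|^3\le8|F_{nk}(q_kx)|^3+Cf_k(x)^2$. By Lemma \ref{bessel},
\begin{equation}\label{Lam}
\Lambda\le C\Big(\sigma^2+\sum_k\|F_{nk}\|_3^3\Big)\le C\sigma^2\big(1+\max_k\|F_{nk}\|_\infty\big).
\end{equation}
Both inequalities now follow from (\ref{cltC}). $\square$

\medskip\noindent\emph{Proof of Corollary \ref{const}.}
The bound on $\rho_n$ follows from (\ref{height}).
If the equation has no solution in $\mathrm L^2$, then $(\sigma_n)$ is unbounded (\cite{her}, p.~183), so $\|z_n\|_2\to\infty$ and the claim on $z_n$ follows.
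Moreover $\sigma_{q_k}\le V$ and $|\sigma_{n+1}-\sigma_n|\le V$. Hence, for each $j$, there are infinitely many $n$ with $|\sigma_n-\sqrt j|\le V$. Choose $n_j$ among them, increasing with $j$. $\square$

\medskip\noindent\emph{Proof of Proposition \ref{indep}.}
Let $s=t/\sigma$. For a bounded real $u$ of zero mean, put $Q(u)=e^{s^2\|u\|_2^2/2}\,\E e^{isu}$. By (\ref{cltA}),
\[
\Big|\E e^{isY}-e^{-t^2/2}\prod_kQ(f_k)\Big|\le C|t|^3/\sigma .
\]
It remains to replace $Q(f_k)$ by $Q(F_{nk})$.
Put $\mu_k=s^2(\|f_k\|_2^2+\|F_{nk}\|_2^2)$. By Lemma \ref{bessel}, $\sum_k\mu_k\le Ct^2$.
Let $w(x)=F_{nk}(q_kx)-f_k(x)$, so that $\E w=0$ and $\|w\|_\infty\le C$. Let $u=f_k+\lambda w$ with $0\le\lambda\le1$.
Then $s^2\|u\|_2^2\le\mu_k$ and $\|u\|_2\le C\sigma$, and
\[
\frac{\mathrm dQ(u)}{\mathrm d\lambda}=e^{s^2\|u\|_2^2/2}\Big(s^2\,\E(uw)\,\E(e^{isu}-1-isu)+is\,\E\big(w(e^{isu}-1-isu)\big)\Big).
\]
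Hence $|Q(F_{nk})-Q(f_k)|\le C|s|(1+|t|)\mu_ke^{\mu_k}$.
Both $|Q(F_{nk})|$ and $|Q(f_k)|$ are at most $e^{\mu_k}$. So the two products differ by at most $C|s|(1+|t|)t^2e^{Ct^2}\le Ce^{Ct^2}/\sigma$. $\square$

\medskip\noindent\emph{Proof of Corollary \ref{lind}.}
Passing to subsequences, we may assume that $v_n\to v$.
By Proposition \ref{indep}, $y_n/\sigma_n\toD\mathrm G(1)$ if and only if $\sum_k\xi_{nk}$ converges in law to the centered Gaussian law of variance $v$.
If $v=0$, this convergence and the Lindeberg condition both hold. If $v>0$, the Lindeberg--Feller theorem gives the result, once we show that this convergence forces $\max_k\E\xi_{nk}^2\to0$.

Suppose on the contrary that $\E\xi_{nk(n)}^2\ge\epsilon>0$ along a subsequence.
We may assume that $\xi_{nk(n)}$ and the sum of the other terms converge in law to independent centered variables $\xi$ and $\xi'$. The sum $\xi+\xi'$ is Gaussian of variance $v$.
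The functions $F_{nk}/\sigma_n$ are bounded in $\mathrm L^2$. They are piecewise polynomial, with degree and number of pieces bounded in terms of $\psi$.
Along a further subsequence the lengths of the pieces converge. Pieces whose length tends to $0$ carry no mass in the limit, and on the others the functions are uniformly bounded.
So $\xi$ is bounded. By Cram\'er's decomposition theorem $\xi$ is Gaussian or constant, hence $\xi=0$.
Fatou's lemma now gives $v=\E\xi'^2\le v-\epsilon$, a contradiction. $\square$

\section{Proof of Propositions \ref{laws} and \ref{record}}\label{sec5}

From now on $\psi=\psi_*$. We have $\hat\psi_*(r)=2/i\pi r$ for odd $r$, and $\hat\psi_*(r)=0$ for even $r$.
Hence $\psi_k=\psi_*$ if $q_k$ is odd, and $\psi_k=0$ otherwise.
Put $\beta_{nk}=|n\theta_k|_\T$. Up to a sign and a translation, $F_{nk}$ is $\gamma_{nk}$ times the moving average of $\psi_*$ over arcs of length $\beta_{nk}$.
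So $F_{nk}$ has the law of $\gamma_{nk}W(\beta_{nk})$, and
\begin{equation}\label{trap}
\|F_{nk}\|_\infty=\gamma_{nk},\qquad\gamma_{nk}^2/3\le\|F_{nk}\|_2^2\le\gamma_{nk}^2 .
\end{equation}

\noindent\emph{Proof of Proposition \ref{laws}.}
1) The condition is sufficient by Proposition \ref{BE}.
Conversely, normality forces $\sigma_n\to\infty$ by (\ref{lattice}). It then forces $\max_k\gamma_{nk}/\sigma_n\to0$ by Corollary \ref{lind} and (\ref{trap}).

2) Arrange the nonzero numbers $\gamma_{nk}/\sigma_n$ in decreasing order $\gamma_1(n)\ge\gamma_2(n)\ge\dots$, and let $\beta_i(n)$ be the corresponding values of $\beta_{nk}$.
By Lemma \ref{bessel}, $\gamma_i(n)^2\le C/i$. Along a subsequence, $\gamma_i(n)\to\gamma_i$ and $\beta_i(n)\to\beta_i$ for every $i$.
By Lemma \ref{mart}, $\|F_{nk}\|_2$ is within $C$ of $\|\E_ky_n-\E_{k+1}y_n\|_2$, and the squares of the latter numbers add up to $\sigma_n^2$.
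So every partial sum of $\sum_i\gamma_i^2(1-4\beta_i/3)$ is at most $1$, and (\ref{class}) defines a number $\tau\ge0$.
For fixed $t$ and bounded $\gamma$, symmetry gives
\[
e^{t^2\gamma^2(1-4\beta/3)/2}\,\E e^{it\gamma W(\beta)}=1+\mathcal O_t(\gamma^4)
\]
uniformly in $\beta$. As $\gamma_i(n)^4\le C/i^2$, we may pass to the limit factor by factor in Proposition \ref{indep}.
The limit is $e^{-\tau^2t^2/2}\prod_i\E e^{it\gamma_iW(\beta_i)}$.

3) When $\alpha$ is uniformly distributed, one has for every integer $a\ge1$ \cite{khi}
\begin{equation}\label{gauss}
c/a^2\le\PP(a_{k+1}=a\mid a_1,\dots,a_k)\le C/a^2 .
\end{equation}
From any parity of $(q_{k-1},q_k)$, a suitable choice of the parities of $a_{k+1}$ and $a_{k+2}$ makes $q_{k+1}$ and $q_{k+2}$ odd.
So, for almost every $\alpha$, every finite word occurs as $(a_{j+1},\dots,a_{j+r})$ at some position $j$ where $q_{j-1}$ and $q_j$ are odd. Fix such an $\alpha$.

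The set of limit laws is closed. The finite sums $\sum_{i\le r}\gamma_iW(\beta_i)$ of variance $1$, with all $\gamma_i,\beta_i>0$, are dense among the laws (\ref{class}). So it suffices to obtain these sums.
For $K\to\infty$, choose such a position $j$ with $a_{j+i}$ even and $a_{j+i}\sim K\gamma_i/\beta_i$ for $1\le i\le r$. Then $q_j,\dots,q_{j+r-1}$ are odd.
Put $b_i=\lfloor K\gamma_i\rfloor$ and $n=\sum_ib_iq_{j+i-1}$.
The function $y_n$ is a sum of translates of the functions $y_{b_iq_{j+i-1}}$, and $b_iq_{j+i-1}|\theta_{j+i-1}|\to\beta_i$. By Lemma \ref{onescale},
\[
y_n(x)/K=\sum_{i\le r}\gamma_iw_i(q_{j+i-1}x+u_i)+o(1)
\]
uniformly in $x$. Here $w_i$ is the moving average of $\psi_*$ over arcs of length $\beta_i$, and the shifts $u_i$ depend on $K$ only.
The ratios $q_{j+i}/q_{j+i-1}$ tend to infinity. By Weyl's criterion, the law of $(q_{j+i-1}x+u_i)_{i\le r}$ tends to the uniform law on $\T^r$.
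So $y_n/K$ converges in law to the required sum. As it is uniformly bounded, $\sigma_n/K\to1$. $\square$

\medskip\noindent\emph{Proof of Proposition \ref{record}.}
We begin with the variance. For the upper bound compare \cite{cil}; the lower bound follows the counting argument of \cite{clb}.

Let $j\ge1$ and $n\le q_j$. By (\ref{mixing}), $\|\E_jy_n\|_\infty\le Cn/q_j\le C$.
Since $\gamma_{nk}\le2A_k$, Lemma \ref{mart} and orthogonality give
\begin{equation}\label{upper}
\sigma_n^2\le C\sum_{k<j}(A_k^2+1)+C\le C\Sigma_j\qquad(n\le q_j).
\end{equation}

Now let $N\ge q_j$, $k<j$ and $\delta>0$.
For $q_{k+1}$ consecutive values of $n$, the points $n\theta_k$ are $|\theta_k|$-separated in $\T$.
So $\beta_{nk}<\delta$ for a proportion at most $C(\delta+1/q_{k+1})$ of the integers $n\le N$.
Also $\sum_{k<j}A_k^2/q_{k+1}\le\sum_{k<j}A_k/q_k\le C\sqrt{\Sigma_j}$.
By Markov's inequality, outside a proportion $C(\delta+\Sigma_j^{-1/2})$ of the integers $n\le N$, the indices $k<j$ with $\beta_{nk}\ge\delta$ carry at least half of $\Sigma_j$.
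For these indices $\gamma_{nk}\ge\delta A_k$. So, outside the exceptional set, Lemma \ref{bessel} and (\ref{trap}) give
\begin{equation}\label{lower}
\sigma_n^2\ge c\,\delta^2\Sigma_j .
\end{equation}
With a small fixed $\delta$, this proves $\|z_{q_j}\|_2^2\ge c\Sigma_j$ when $\Sigma_j$ is large. When $\Sigma_j$ is bounded, use $\sigma_1=1$.

\emph{Suppose that $3)$ holds.} Since $\Sigma_j\to\infty$, we have $\max_{k\le j}A_k/\sqrt{\Sigma_j}\to0$.
Let $q_j\le N<q_{j+1}$. For $n\le N$, (\ref{height}) and Proposition \ref{BE} give $\rho_n\le C\max_{k\le j}A_k/\sigma_n$.
As $\|z_N\|_2^2\ge c\Sigma_j$, this proves 1).
With (\ref{lower}), it also shows that $\{n:\rho_n>\epsilon\}$ has upper density at most $C\delta$ for all $\epsilon,\delta>0$. These sets thus have density zero, which is equivalent to 2).

\emph{Suppose that $3)$ fails.} Then $A_j^2\ge\epsilon\Sigma_{j+1}$ for some $\epsilon>0$ and infinitely many $j$.
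We consider only these $j$. For them $q_j$ is odd and $A_j\to\infty$. By (\ref{upper}), $\sigma_n\le CA_j/\sqrt\epsilon$ for all $n\le q_{j+1}$.
By Proposition \ref{laws}, normality therefore fails along any sequence of times $n\le q_{j+1}$ with $\gamma_{nj}\ge cA_j$.

If $q_{j+1}/4\le n\le q_{j+1}/2$, then $\gamma_{nj}=n/q_j\ge A_j/4$. A set of density one meets these intervals for large $j$, so 2) fails.

Next write $n<q_{j+1}$ as $n=bq_j+n'$, with $0\le n'<q_j$, and put $G_b=F_{bq_j,j}$.
By Lemma \ref{onescale},
\[
y_n(x)=y_{n'}(x)+G_b(q_jx+n'\theta_j)+\mathcal O(1).
\]
The middle term has a primitive bounded by $2A_j/q_j$, and $\Var(y_{n'})\le4q_j$. So the scalar product of the first two terms is $\mathcal O(A_j)$, and
\[
\sigma_n^2=\|y_{n'}\|_2^2+\|G_b\|_2^2+\mathcal O(A_j/\sqrt\epsilon).
\]
Take $n$ such that $y_n=z_{q_{j+1}-1}$, and compare it with $b_0q_j+n'<q_{j+1}$, where $b_0=\lfloor A_j/2\rfloor$.
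Since $\|G_{b_0}\|_2^2\ge b_0^2/3$, maximality gives $\|G_b\|_2\ge cA_j$ for large $j$.
Hence $\gamma_{nj}\ge\gamma_{bq_j,j}-1\ge cA_j$, and 1) fails.

It remains to prove the last sentence of the Proposition. If $a_k=o(\sqrt k)$, then 3) holds because $\Sigma_j\ge j/2$.
Now let $\alpha$ be uniformly distributed, and let $K\ge1$ and $\eta>0$.
By (\ref{gauss}) and truncation of the $a_k$ at the level $\sqrt Kj$, we have $\PP(\Sigma_{2j}>Kj^2)\le C/\sqrt K$.
The parity of $q_k$ is determined by $a_1,\dots,a_k$, and at least $j$ of the $q_k$ with $k<2j$ are odd. So (\ref{gauss}) also gives
$\PP(\max_{k<2j}A_k<\eta j)\le e^{-c/\eta}$ for large $j$.
Outside these two events, $\max_{k<2j}A_k^2/\Sigma_{2j}\ge\eta^2/K$. Under 3), this ratio tends to $0$.
By Fatou's lemma, 3) holds with probability at most $C/\sqrt K+e^{-c/\eta}$, which is arbitrarily small. $\square$

\section{Proof of Proposition \ref{local}}\label{sec6}

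In this section the constants may depend on $d$. Write $Y=y_n$, $\sigma=\sigma_n$ and $\phi(t)=\E e^{itY}$. We may assume that $\sigma\ge V=4$.
Since $Y\equiv n\pmod2$,
\[
\PP(Y=m)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-imt}\phi(t)\,\mathrm dt .
\]
Apply (\ref{cltB}) and (\ref{Lam}) to $Y/4$. They show that, for some $t_0>0$, the range $|t|\le t_0$ contributes the Gaussian term, with an error $\mathcal O(\sigma^{-2})$.
So it suffices to prove that
\begin{equation}\label{goal}
|\phi(t)|\le C/\sigma^2\qquad(t_0\le|t|\le\pi/2).
\end{equation}

Say that a function $u$ is \emph{of level $k$} if $\|u\|_\infty\le C$, $\Var(u)\le Cq_k$ and $\|\RR_\alpha u-u\|_1\le C/q_k$.
The function $y_{q_k}$ is of level $k$, by (\ref{DK}) and because $\RR_\alpha y_{q_k}-y_{q_k}=\RR_{\theta_k}\psi-\psi$.
Up to the value of $C$, the property is preserved by translations, bounded linear combinations and composition with Lipschitz functions.

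\begin{Lemma}\label{level}
If $J$ is a finite set and $u_k$ is of level $k$ for each $k\in J$, then $\|\sum_{k\in J}(u_k-\E u_k)\|_2^2\le C|J|$.
\end{Lemma}
\emph{Proof.} We may assume that $\E u_k=0$. Let $k\le l$ and $i=\lfloor(k+l)/2\rfloor$. We have
\[
\E(u_k\bar u_l)=\frac1{q_i}\sum_{m<q_i}\E(\RR_{m\alpha}u_k\cdot\RR_{m\alpha}\bar u_l).
\]
Replacing $\RR_{m\alpha}\bar u_l$ by $\bar u_l$ costs at most $Cq_i/q_l$. What remains is at most $Cq_k/q_i$, by (\ref{DK}).
So $|\E(u_k\bar u_l)|\le C2^{-(l-k)/4}$. $\square$

\medskip
Put $\Delta_j=\RR_{\theta_j}Y-Y$. By (\ref{swap}), $\Delta_j=\RR_{n\alpha}y_{q_j}-y_{q_j}$, so $\Delta_j$ is of level $j$.

\begin{Lemma}\label{steps}
There is a finite set $J$ with $|J|\ge c\sigma^2$ such that, for $j\in J$, the function $\Delta_j$ takes its values in $\{0,\pm2\}$ and $\PP(\Delta_j=2)\ge c$.
\end{Lemma}
\emph{Proof.} Let $e_k\in\,]-1/2,1/2]$ be congruent to $n\theta_k$ modulo $1$. Then $e_{-1}=0$, and $e_k=n\theta_k$ for large $k$.
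Let $J_0$ be the finite set of indices with $|e_k|\ge1/(d+2)$. The numbers
\[
b_k=(-1)^k(a_{k+1}e_k+e_{k-1}-e_{k+1})\qquad(k\ge0)
\]
are bounded integers, and $b_k=0$ unless one of $k-1,k,k+1$ belongs to $J_0$.
With $w_k=q_{k+1}e_k-q_ke_{k+1}$, we have $b_kq_k=(-1)^k(w_k+w_{k-1})$. Moreover $w_{-1}=0$, and $w_k=(-1)^kn$ for large $k$.
Hence $n=\sum_kb_kq_k$.
So $Y$ is obtained by adding, for each $k$, $|b_k|$ translates of $\pm y_{q_k}$. Lemma \ref{level} gives $\sigma^2\le C|J_0|$.

We now use Lemmas 1 and 4 of \cite{huv}. They state that among four consecutive indices there is a $j$ such that $q_j$ is odd and $q_j|\theta_j|<1/2$, and that $y_{q_j}$ then takes only the values $\pm1$.
For $k\in J_0$, choose such a $j$ in $\{k+2,\dots,k+5\}$.
Then $\Delta_j$ has values in $\{0,\pm2\}$ and zero mean, so $\PP(\Delta_j=2)=\|\Delta_j\|_1/4$.

Let $r'$ be whichever of $q_{j-1}$ and $q_j-q_{j-1}$ is odd.
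For $r\in\{q_j,r'\}$ we have $cq_j\le r\le q_j$, $|r\alpha|_\T\le2/q_j$ and $c\le r|\theta_j|\le1/2$. Therefore
\[
\|\Delta_j\|_1\ge|\widehat{\Delta_j}(r)|=\frac2{\pi r}\,\frac{|1-e^{2i\pi r\theta_j}|}{|1-e^{2i\pi r\alpha}|}\,|1-e^{2i\pi nr\alpha}|\ge c\,|nr\alpha|_\T .
\]
The integer $q_k$ is a combination of $q_j$ and $r'$ with bounded integer coefficients, and $|nq_k\alpha|_\T\ge1/(d+2)$. So $|nr\alpha|_\T\ge c$ for one of the two values of $r$.
We have obtained at least $|J_0|/4$ distinct suitable indices $j$. $\square$

\medskip
We deduce (\ref{goal}) by exploiting moves that change $Y$ by exactly one lattice step, in the spirit of R\"ollin and Ross \cite{rol}.
For $j\in J$, let $\eta_j=\max(\Delta_j,0)/2$ be the indicator function of $\{\Delta_j=2\}$, and put
\[
u_j=e^{2it}\eta_j-\RR_{-\theta_j}\eta_j,\qquad g_j=e^{itY}\RR_{-\theta_j}\eta_j .
\]
The function $u_j$ is of level $j$, and $|\E u_j|=|e^{2it}-1|\,\E\eta_j\ge c$.
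Furthermore $u_je^{itY}=\RR_{\theta_j}g_j-g_j$. Hence $\E(u_je^{itY})=0$, and for $l\le j$ in $J$,
\[
|\E(u_lu_je^{itY})|\le\|\RR_{-\theta_j}u_l-u_l\|_1\le|\theta_j|\Var(u_l)\le Cq_l/q_j .
\]
Let $\Omega=|J|^{-1}\sum_{j\in J}u_j/\E u_j$. We have just shown that $\E(\Omega e^{itY})=0$ and $|\E(\Omega^2e^{itY})|\le C/|J|$.
Lemma \ref{level} gives $\|1-\Omega\|_2^2\le C/|J|$.
Multiply the identity $1=(1-\Omega)^2+2\Omega-\Omega^2$ by $e^{itY}$ and integrate. We obtain $|\phi(t)|\le C/|J|\le C/\sigma^2$, which is (\ref{goal}). $\square$

\begin{thebibliography}{99}

\bibitem{bec} J. Beck, \emph{Probabilistic Diophantine Approximation}, Springer, 2014.

\bibitem{bro} M. Bromberg, C. Ulcigrai, A temporal central limit theorem for real-valued cocycles over rotations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018); arXiv:1705.06484.

\bibitem{bur} R. Burton, M. Denker, On the central limit theorem for dynamical systems, \emph{Trans. Amer. Math. Soc.} 302 (1987), 715--726.

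\bibitem{cil} J.-P. Conze, S. Isola, S. Le Borgne, Diffusive behaviour of ergodic sums over rotations, \emph{Stoch. Dyn.} 19 (2019); arXiv:1705.10550.

\bibitem{clb} J.-P. Conze, S. Le Borgne, On the CLT for rotations and BV functions, \emph{Ann. Math. Blaise Pascal} 29 (2022), 51--97.

\bibitem{cra} J.-P. Conze, A. Raugi, Limit theorems for sequential expanding dynamical systems on $[0,1]$, \emph{Contemp. Math.} 430 (2007), 89--121.

\bibitem{doh} D. Dolgopyat, Y. Hafouta, Rates of convergence in CLT and ASIP for sequences of expanding maps, arXiv:2401.08802.

\bibitem{dos} D. Dolgopyat, O. Sarig, Generic points on the staircase and irregularities in uniform distribution, arXiv:2609.33590.

\bibitem{gar} A. Garsia, \emph{Martingale Inequalities}, Benjamin, 1973.

\bibitem{gor} M. Gordin, The central limit theorem for stationary processes, \emph{Soviet Math. Dokl.} 10 (1969), 1174--1176.

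\bibitem{her} M. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, \emph{Publ. Math. IHES} 49 (1979), 5--233.

\bibitem{huv} F. Huveneers, Subdiffusive behavior generated by irrational rotations, \emph{Ergodic Theory Dynam. Systems} 29 (2009); arXiv:0712.2731.

\bibitem{khi} A. Khinchin, \emph{Continued Fractions}, University of Chicago Press, 1964.

\bibitem{pet} V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{rol} A. R\"ollin, N. Ross, Local limit theorems via Landau--Kolmogorov inequalities, \emph{Bernoulli} 21 (2015), 851--880.

\end{thebibliography}

\end{document}
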